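\documentclass[10pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\dL}{\textsf{dL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ode}{x'=f(x)}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\EStab}{EStab}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Complete Deductive Stability Proofs for Exponentially Stable Sets}
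\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deductive stability proof for an ordinary differential equation (ODE) needs a certificate that real arithmetic can express, but the Lyapunov functions of classical converse theorems are usually transcendental.
This paper proves that differential dynamic logic (\dL) is complete for exponential stability of compact semialgebraic sets of polynomial ODEs, however singular the set.
The main idea is that the future sign of a polynomial along a solution can be predicted by an inductive semialgebraic test, which is never wrong and which succeeds somewhere in every time window of a prescribed length.
There are three results:
\begin{inparaenum}[\it i)]
\item every exponentially stable compact semialgebraic set has a $C^{1,1}$ semialgebraic Lyapunov function, with rate and overshoot arbitrarily close to the true ones,
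\item semialgebraic neighborhoods that are invariant only after a delay can be made invariant, which determines the reach of the general Lyapunov rule of Tan and Platzer for stability of compact sets, and
\item no sound, effective calculus remains complete if linear dependence on the initial distance is relaxed to any H\"older exponent below one, if the decay is only algebraic, if the set is unbounded, or if the exact rate is required.
\end{inparaenum}
\end{abstract}

\section{Introduction}

The target of a controller is often a set of states, such as a tolerance band, an orbit, or a union of operating regimes.
Tan and Platzer~\cite{TP21} specify the stability of such sets in differential dynamic logic (\dL) and derive Lyapunov proof rules for it.
Their theorems establish soundness.
They leave open whether a system that is stable can also be \emph{proved} stable, so a failed proof search says nothing about the system.

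For an exponentially stable equilibrium point this gap is harmless, since a polynomial Lyapunov function exists on every compact part of the region of attraction~\cite{Peet09}.
For sets, polynomials fail at once: a line segment attracting the solutions of $x'=-x$ is beyond the set stability rules of~\cite{TP21} for every polynomial in the state (Example~\ref{ex:segment}).
Smooth Lyapunov functions for sets do exist~\cite{Wilson69,LSW96}, but approximating them destroys the inequalities near the set, where there is no margin.
Polynomial approximation therefore certifies convergence to a slightly larger set~\cite{JP23}, which is weaker than stability.

This paper closes the gap for exponential stability.
Let $P$ be a compact semialgebraic set, let $d$ be the distance to $P$, and let $\ph_t$ be the flow of a polynomial ODE.
The main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:complete}) is that $P$ is exponentially stable iff there is a continuously differentiable \emph{semialgebraic} function $v$ with
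\[
 d^2\le v\le\alpha^2d^2\qquad\text{and}\qquad \dot v\le-2\beta v
\]
near $P$, for some $\alpha,\beta>0$, iff \dL{} proves that $P$ is exponentially stable.
The set may have corners, cusps and parts of different dimensions, solutions may enter it in finite time, and the dynamics inside it are unrestricted.

One would like the same for every set that attracts nearby solutions exponentially fast.
That statement is false, for \dL{} and for every other sound calculus whose theorems can be enumerated.
Table~\ref{tab:summary} shows where the boundary lies.
Section~\ref{sec:exp} presents the completeness theorem, Section~\ref{sec:general} treats stability without a decay rate, and Section~\ref{sec:limits} presents the impossibility results.
Proofs and a counterexample are in Appendices~\ref{app:calculus}--\ref{app:cex}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Bound on $d(\ph_t(x))$ for $x$ near $P$ & Set $P$ & Is stability always provable?\\
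\hline
$\alpha\,d(x)\,e^{-\beta t}$ & compact & yes, in \dL{} (Corollary~\ref{cor:complete})\\
$d(x)$, for all $t\ge T$ & compact, invariant & yes, in \dL{} (Theorem~\ref{thm:delay})\\
$\alpha\,d(x)^\theta e^{-\beta t}$, any fixed $\theta<1$ & compact & in no calculus (Corollary~\ref{cor:incomplete})\\
$\alpha_0\,d(x)/\sqrt{1+t\,d(x)^2}$, any fixed $\alpha_0>1$ & compact manifold & in no calculus (Corollary~\ref{cor:incomplete})\\
$\alpha\,d(x)\,e^{-\beta t}$ & unbounded manifold & in no calculus (Corollary~\ref{cor:incomplete})\\
\hline
\end{tabular}
\caption{Provability of stability for semialgebraic sets of polynomial ODEs.}
\label{tab:summary}
\end{table}

\section{Background: Differential Dynamic Logic}
\label{sec:background}

Only the continuous fragment of \dL~\cite{Platzer17,PT20} is needed.

\paragraph{Syntax and Semantics.}
Throughout, $\ode$ is an ODE on $\R^n$ whose right-hand side is polynomial with rational coefficients, and $\ph_t(x)$ is its solution from $x$.
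Formulas are built from polynomial comparisons with connectives, real quantifiers and two modalities.
Formula $[\ode]\phi$ says that $\phi$ holds at all times $t\ge0$ at which the solution exists, and $\langle\ode\rangle\phi$ says that it holds at some such time.
The Lie derivative of a $C^1$ function $v$ is $\dot v=\nabla v\cdot f$.
A set is \emph{invariant} if solutions that start in it stay in it in forward time.

A set is \emph{semialgebraic} if it is defined by a formula of first-order real arithmetic with rational coefficients, and it is identified with that formula.
A function is semialgebraic if its graph is.
Finite-valued suprema and infima of semialgebraic families are semialgebraic, and so are partial derivatives~\cite{BCR98}.
A comparison that mentions a semialgebraic function abbreviates an arithmetic formula through its graph.

The set $P$ is always nonempty, closed and semialgebraic.
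Its distance function $d(x)=\dist(x,P)$ is semialgebraic and $1$-Lipschitz, and $\U_\eps(P)$ denotes $d(x)^2<\eps^2$.
Stability of $P$ and attraction of a set $K$ to $P$ are specified as in~\cite{TP21}:
\begin{align*}
\Stab(P)&\equiv\forall\eps{>}0\,\exists\delta{>}0\,\forall x\,\big(\U_\delta(P)\to[\ode]\,\U_\eps(P)\big),\\
\Attr(K,P)&\equiv\forall x\,\big(K\to\forall\eps{>}0\,\langle\ode\rangle[\ode]\,\U_\eps(P)\big).
\end{align*}
The set $P$ is \emph{attractive} if $\exists\delta{>}0\,\Attr(\U_\delta(P),P)$ is valid.

\paragraph{Proof Calculus.}
Provability refers to the sound calculus collected in~\cite[Appendix A]{TP21}.
Two of its properties do most of the work:
\begin{description}
\item[($\R$)] Every valid formula of real arithmetic is provable.
\item[(Inv)] For a formula $I$ of real arithmetic, possibly with parameters, $I\to[\ode]I$ is provably equivalent to a computable formula of real arithmetic. In particular, it is provable whenever it is valid~\cite{PT20}.
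\end{description}

\section{Exponential Stability of a Compact Set}
\label{sec:exp}

This section extends the specification and the Lyapunov rule for exponential stability from points~\cite{TP21} to sets, and then shows that the extended rule is complete.

\subsection{Mathematical Preliminaries}

\begin{definition}[Exponential stability of a set]
The set $P$ is \textbf{exponentially stable with rate} $\lambda>0$ if there are $\alpha,\delta>0$ such that every solution with $d(x)<\delta$ exists for all $t\ge0$ and satisfies $d(\ph_t(x))\le\alpha e^{-\lambda t}d(x)$.
It is \textbf{exponentially stable} if this holds for some rate.
Its \textbf{region of attraction} consists of the points whose solutions exist for all $t\ge0$ and satisfy $d(\ph_t(x))\to0$.
\end{definition}

An exponentially stable set is invariant, as the case $d(x)=0$ shows.
It need not be invariant in backward time.

\begin{example}[Segment]
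\label{ex:segment}
For $x_1'=-x_1,\ x_2'=-x_2$, the segment $P=[-1,1]\times\{0\}$ is exponentially stable with rate $1$, and $v=d^2$ satisfies $\dot v\le-2v$.
No polynomial in $x$ satisfies the premises of the set stability rules of~\cite{TP21} for $P$, and no $C^2$ function lies between two positive multiples of $d^2$ near $P$ (Counterexample~\ref{cex:segment}).
\end{example}

\subsection{Formal Specification}

As in the specification for points~\cite{TP21}, a fresh variable $y$ carries the decaying bound:
\begin{align*}
\Exp(K,P,\alpha,\beta)&\equiv\forall x\,\forall y\,\big(K\land y=\alpha^2d(x)^2\to[\ode,\,y'=-2\beta y]\;d(x)^2\le y\big),\\
\EStab(P)&\equiv\exists\alpha{>}0\,\exists\beta{>}0\,\exists\delta{>}0\,\Exp(\U_\delta(P),P,\alpha,\beta).
\end{align*}
For $\alpha>0$, the first formula says that $d(\ph_t(x))\le\alpha e^{-\beta t}d(x)$ for $x\in K$ as long as the solution exists.
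If $P$ is compact and $\beta>0$, such solutions are bounded and hence global.
A compact set $P$ is therefore exponentially stable iff $\EStab(P)$ is valid.

\begin{lemma}[Consequences of exponential stability]
\label{lem:conseq}
For compact $P$, the following are provable in \dL:
\[
\EStab(P)\to\Stab(P),\qquad\quad \alpha>0\land\beta>0\land\Exp(K,P,\alpha,\beta)\to\Attr(K,P).
\]
\end{lemma}

\subsection{Lyapunov Functions}

The next rule is rule Lyap$_{\text{E}}$ of~\cite{TP21} with the norm replaced by $d$ and with a semialgebraic function in place of a polynomial.

\begin{lemma}[Semialgebraic Lyapunov rule]
\label{lem:rule}
Let $K,N$ be semialgebraic sets, let $v:\R^n\to\R$ be a $C^1$ semialgebraic function, and let $\alpha,\beta>0$ be rational.
If the premises of the following rule are valid, then its conclusion is provable in \dL.
\[
\text{\upshape SLyap}_{\text{\upshape E}}\quad
\frac{N\vdash[\ode]N\qquad N\vdash d^2\le v\land\dot v\le-2\beta v\qquad K\vdash N\land v\le\alpha^2d^2}{\vdash\Exp(K,P,\alpha,\beta)}
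\]
\end{lemma}

All three premises are decidable by ($\R$) and (Inv), as is the requirement that $v$ be $C^1$.
The main theorem says that suitable $N$ and $v$ always exist.

\begin{theorem}[Semialgebraic converse Lyapunov theorem]
\label{thm:main}
Let $P$ be compact and exponentially stable with rate $\lambda$, and let $K$ be a compact semialgebraic subset of its region of attraction.
Then there is $\alpha_0\ge1$ with
\begin{equation}
\label{eq:true}
d(\ph_t(x))\le\alpha_0e^{-\lambda t}d(x)\qquad(x\in K,\ t\ge0).
\end{equation}
For every such $\alpha_0$ and all rational $\alpha>\alpha_0$ and $0<\beta<\lambda$, the premises of $\text{\upshape SLyap}_{\text{\upshape E}}$ hold for some compact semialgebraic neighborhood $N$ of $K\cup P$ and some semialgebraic $v:\R^n\to\R$ with Lipschitz gradient.
Hence \dL{} proves $\Exp(K,P,\alpha,\beta)$ and $\Attr(K,P)$.
\end{theorem}

By Example~\ref{ex:segment}, the regularity $C^{1,1}$ cannot be raised to $C^2$.
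By Theorem~\ref{thm:limits}, $\beta=\lambda$ cannot be allowed.

\begin{corollary}[Completeness]
\label{cor:complete}
For compact $P$ the following are equivalent:
\begin{compactenum}[\it i)]
\item $P$ is exponentially stable,
\item there are a $C^1$ semialgebraic $v:\R^n\to\R$ and rational $\alpha\ge1$ and $\beta,\gamma>0$ with $d^2\le v\le\alpha^2d^2$ and $\dot v\le-2\beta v$ on $\U_\gamma(P)$,
\item \dL{} proves $\EStab(P)$.
\end{compactenum}
In that case \dL{} also proves that $P$ is stable and attractive.
\end{corollary}

A classical candidate for $\sqrt v$ is $\sup_te^{\beta t}d(\ph_t(x))$.
To imitate it in arithmetic, one has to tell from $x$ whether $d(\ph_t(x))\le y$, with precision that improves as $y\to0$.
An approximation of the flow with a fixed error cannot do this.
The following lemma allows an error in \emph{time} instead, and makes no error in space.

\begin{lemma}[Inductive look-ahead]
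\label{lem:look}
Let $B,M\subseteq\R^n$ be semialgebraic with $M$ compact, let $0<h\le T$ with $T$ rational, and assume that all solutions from $M$ exist on $[0,T]$.
There is a semialgebraic set $S\subseteq[0,T]\times M$ such that:
\begin{compactenum}[\upshape(a)]
\item if $(t,x)\in S$, then $\ph_t(x)\in B$;
\item if $(t,x)\in S$, $0\le s\le t$, and the solution from $x$ stays in $M$ on $[0,s]$, then $(t-s,\ph_s(x))\in S$;
\item if $x\in M$ and $\ph_t(x)\in B$ for all $t$ in a closed interval of length $h$ in $[0,T]$, then $(t,x)\in S$ for some $t$ in that interval;
\item $(0,x)\in S$ for all $x\in M\cap B$.
\end{compactenum}
\end{lemma}

Membership of $(t,x)$ in $S$ is a prediction that the solution will be in $B$ after time $t$.
Predictions are correct by (a), remain available while the time counts down by (b), and are frequent by (c).
Nothing is assumed about $B$, so solutions may run along its boundary or arbitrarily close to it.

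\section{General Stability}
\label{sec:general}

The general Lyapunov rule GLyap of~\cite{TP21} needs no decay rate.
With $P$ as both pre- and postcondition, it concludes $\Stab(P)$ if for every $\eps>0$ there are $0<\delta\le\gamma\le\eps$ and $k$ such that
\begin{inparaenum}[\it i)]
\item $v\ge k$ on the boundary of $\U_\gamma(P)$,
\item $P\lor v<k$ holds on $\U_\delta(P)$, and
\item $P\lor v<k$ is preserved by solutions while they stay in the closure of $\U_\gamma(P)$.
\end{inparaenum}
The last premise constrains solutions at every instant.
This section shows that, for semialgebraic $v$, it is enough to constrain them after an initial transient.

\begin{definition}[Invariance with delay]
A \textbf{neighborhood family} for $P$ is a semialgebraic family of sets $(A_\eps)_{0<\eps\le\eps_0}$, $\eps_0>0$, such that for each $\eps$ there is $\delta>0$ with $\U_\delta(P)\subseteq A_\eps\subseteq\U_\eps(P)$.
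It is \textbf{invariant with delay} $T$ if, for each $\eps$, all solutions from $A_\eps$ are global and lie in $A_\eps$ at all times $t\ge T$.
\end{definition}

\begin{theorem}[Delay elimination]
\label{thm:delay}
For compact invariant $P$ the following are equivalent:
\begin{compactenum}[\it i)]
\item $P$ has a neighborhood family that is invariant with some delay,
\item $P$ has a neighborhood family that is invariant with delay $0$,
\item the above premises of \textup{GLyap} hold for some semialgebraic, not necessarily continuous, function $v(x,\eps)$.
\end{compactenum}
In that case \dL{} proves $\Stab(P)$.
This applies, with $A_\eps=\U_\eps(P)$, whenever there is $T$ such that $d(\ph_t(x))\le d(x)$ for all $t\ge T$ and all $x$ near $P$.
\end{theorem}

Condition \textit{i)} refers to the transcendental flow over a positive time, and it has no margin.
The theorem nevertheless replaces it by a finite certificate that can be checked in real arithmetic.

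\section{Limits of Completeness}
\label{sec:limits}

This section shows that the hypotheses of Sections~\ref{sec:exp} and~\ref{sec:general} cannot be relaxed in four natural directions.
Fix $0<\theta<1$ and $\alpha_0>1$, and consider three classes of pairs $(f,P)$.
\begin{description}
\item[(H)] $P$ is compact, and there are $\alpha,\beta,\delta>0$ with $d(\ph_t(x))\le\alpha\,d(x)^\theta e^{-\beta t}$ for $d(x)<\delta$ and $t\ge0$.
\item[(A)] $P$ is a compact algebraic manifold, and there is $\delta>0$ with $d(\ph_t(x))\le\alpha_0\,d(x)/\sqrt{1+t\,d(x)^2}$ for $d(x)<\delta$ and $t\ge0$.
\item[(U)] $P$ is an unbounded algebraic manifold and is exponentially stable.
\end{description}
In each class, $P$ is stable and attractive.

\begin{theorem}[Diophantine reductions]
\label{thm:limits}
For each of the classes \textup{(H), (A), (U)}, an algorithm maps polynomials $D\in\Z[a_1,\dots,a_k]$ to pairs $(f,P)$ such that:
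\begin{compactitem}
\item if $D$ has no zero in $\Z^k$, then $(f,P)$ is in the class;
\item if $D$ has a zero in $\Z^k$, then $P$ is neither stable nor attractive.
\end{compactitem}
A fourth algorithm produces an exponentially stable compact algebraic manifold $P$, which is exponentially stable with rate $1$ iff $D$ has no zero in $\Z^k$.
In all four cases, the dimension and degree of $f$ are bounded in terms of $k$, $\deg D$ and $\theta$.
\end{theorem}

A calculus is \emph{effective} if its theorems are recursively enumerable.

\begin{corollary}[Incompleteness]
\label{cor:incomplete}
No sound, effective calculus proves stability for all pairs in \textup{(H)}, for all pairs in \textup{(A)}, or for all pairs in \textup{(U)}, and likewise for attractivity.
No such calculus proves every valid formula $\exists\alpha{>}0\,\exists\delta{>}0\,\Exp(\U_\delta(P),P,\alpha,1)$ with $P$ compact.
These statements already hold in bounded dimension and degree.
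\end{corollary}

The exponent $\theta=1$ is thus the exact threshold for completeness on compact sets.
Similarly, a gain of $1$ after a transient guarantees a stability proof, while a gain of $\alpha_0>1$ does not.
Corollary~\ref{cor:incomplete} also rules out the corresponding converse theorems: each of the three classes contains a pair that has no neighborhood family with delay $0$, because such a family yields a \dL{} proof.

Completeness does not bring decidability.
Shevchenko, Liu and Liu~\cite[Theorem 1.1]{SLL26} prove that global asymptotic stability of homogeneous cubic ODEs with rational coefficients is many-one complete for the recursively enumerable sets, in every sufficiently large dimension.
Their theorem supplies the lower bound in the following classification.

\begin{corollary}[Exact complexity]
\label{cor:sigma}
Exponential stability of compact semialgebraic sets of polynomial ODEs is many-one complete for the recursively enumerable sets.
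In particular, the size of the proofs in Corollary~\ref{cor:complete} has no computable bound.
\end{corollary}

\section{Related Work}

\paragraph{Converse Lyapunov Theorems.}
The closest positive results concern equilibrium points.
Peet~\cite{Peet09} obtains polynomial Lyapunov functions from exponential stability on bounded regions.
Their degree is bounded above in~\cite{PP12} and below in~\cite{ZZG26}.
Ahmadi and El Khadir~\cite{AEK20} obtain rational Lyapunov functions for asymptotically stable homogeneous ODEs.
For sets, the smooth converse theorems~\cite{Wilson69,LSW96} do not give algebraic certificates, and the sum-of-squares converse of Jones and Peet~\cite{JP23} gives outer approximations of the attractor.
Theorem~\ref{thm:main} certifies the given set itself.
Its proof adapts Yoshizawa's supremum construction~\cite{Yoshizawa66} and uses the regularization of Lasry and Lions~\cite{LL86}.
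Conditions that require decrease only after a finite time appear in~\cite{AP98,DL16,SPM26}; the contribution of Theorem~\ref{thm:delay} is that removing the delay preserves semialgebraicity.

\paragraph{Completeness of Deductive Verification.}
The specifications, the rules Lyap$_{\text{E}}$ and GLyap, and the derivations behind Lemma~\ref{lem:conseq} are due to Tan and Platzer~\cite{TP21}.
Invariance of a \emph{given} semialgebraic set is decidable~\cite{LZZ11} and completely axiomatized~\cite{PT20}.
The finite chain of Lie derivatives used in those works is also the starting point of Lemma~\ref{lem:look}, and Novikov and Yakovenko~\cite{NY99} use the resulting linear equation to count zeros along solutions.
Platzer and Qian prove completeness for open properties of compact initial value problems~\cite{PQ24} and for robust safety~\cite{PQ26}, both over bounded time.
Stability involves unbounded time and arbitrarily small neighborhoods.

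\paragraph{Undecidability of Stability.}
Korda~\cite{Korda26} proves that Lyapunov stability of polynomial ODEs is undecidable, and~\cite{SLL26} does so for asymptotic stability of homogeneous ODEs.
Their main reductions send halting machines to stable systems, which does not by itself exclude a complete calculus.
Theorem~\ref{thm:limits} reduces in the opposite direction.
It shares with those works the view of stability as a bound on an integral along a compact flow, and it shares with~\cite{Korda26} the use of a penalty for wrong auxiliary values.
Testing integrality with sines goes back to Richardson~\cite{Richardson68}.

\section{Conclusion}

Every exponentially stable compact semialgebraic set of a polynomial ODE has a semialgebraic Lyapunov function, so its stability can be proved in \dL.
No sound, effective calculus extends this guarantee to H\"older bounds, to algebraic decay, or to unbounded sets.
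The constructions here are not designed for efficiency and have not been implemented.
Two questions remain:
\begin{inparaenum}[\it i)]
\item how large the certificates must be in terms of rate, overshoot and the description of the set, and
\item whether the converse theorem extends to switched and hybrid systems.
\end{inparaenum}

\appendix

\section{Proof Calculus}
\label{app:calculus}

Let $\pi$ abbreviate the ODE $\ode,\,y'=-2\beta y$.
Besides ($\R$), (Inv), first-order reasoning and the usual modal reasoning (duality, modal modus ponens, monotonicity, and keeping assumptions about parameters), the derivations use four provable facts.
The first three are instances of axioms in~\cite[Appendix A]{TP21}.
The fourth is derived there in the proof of axiom EStabAttr.
\begin{description}
\item[(DG)] If $y$ is not free in $\phi$, then $[\ode]\phi$, $\exists y\,[\pi]\phi$ and $\forall y\,[\pi]\phi$ are equivalent.
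\item[(BDG)] $[\pi]\,\norm{x}^2\le p(y)\to\big([y'=-2\beta y]\phi(y)\leftrightarrow[\pi]\phi(y)\big)$ for polynomials $p$.
\item[(D$[;]$)] $[\pi]\phi\leftrightarrow[\pi][\pi]\phi$.
\item[(Decay)] $\beta>0\land\eps>0\to\langle y'=-2\beta y\rangle\,y<\eps^2$.
\end{description}

\section{Proofs}
\label{app:proofs}

Two standard facts are used freely.
First, a smooth function defined near a compact set can be approximated on that set, together with its first derivatives, by polynomials with rational coefficients.
Second, if $L$ is a Lipschitz constant for $f$ on a set, then two solutions separate at most by the factor $e^{L|t|}$ while both remain in that set.

\subsection{Proofs for Exponential Stability of a Compact Set}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:conseq}}]
The derivations follow those for a point in~\cite{TP21}.
Assume $\beta>0$ and $\eps>0$.
By (Inv), $y<\eps^2$ is provably invariant for $\pi$, so modal reasoning gives
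\begin{equation}
\label{eq:tail}
y<\eps^2\land[\pi]\,d^2\le y\to[\pi]\,\U_\eps(P).
\end{equation}
For stability, take $\alpha,\beta,\delta$ from $\EStab(P)$ and witness $\Stab(P)$ with $\min(\delta,\eps/\alpha)$.
For $x$ in this neighborhood and $y=\alpha^2d(x)^2$, both assumptions of~\eqref{eq:tail} hold.
Then (DG) removes $y$.

For attraction, assume $K$ and $y=\alpha^2d(x)^2$, which gives $[\pi]\,d^2\le y$.
If $P$ lies in the ball of rational radius $R$ about the origin, then $[\pi]\,\norm{x}^2\le2R^2+2y$ follows by ($\R$).
So (Decay) and (BDG) give $\langle\pi\rangle\,y<\eps^2$.
By (D$[;]$) this strengthens to $\langle\pi\rangle(y<\eps^2\land[\pi]\,d^2\le y)$, and~\eqref{eq:tail} yields $\langle\pi\rangle[\pi]\,\U_\eps(P)$.
Finally, (DG) removes $y$ from both modalities.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:rule}}]
Let $I\equiv N\land v\le y$.
Solutions of $\pi$ that start in $I$ stay in $N$, where $\frac{d}{dt}(v-y)\le-2\beta(v-y)$.
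So $I$ is invariant, and (Inv) proves $I\to[\pi]I$.
The implications $K\land y=\alpha^2d^2\to I$ and $I\to d^2\le y$ follow by ($\R$), and monotonicity concludes.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:look}}]
Assume $M\neq\emptyset$.
Choose polynomials $p_1,\dots,p_m$, $m\ge1$, whose signs determine membership in $B$.

\emph{Linear equations.}
Fix $p=p_i$ and drop the index $i$.
The ideals generated by the successive Lie derivatives $p^{(0)}=p,\ p^{(1)},\dots$ form an ascending chain.
Hence $p^{(r)}=\sum_{j<r}c_jp^{(j)}$ for some $r\ge1$ and rational polynomials $c_j$.
The column vector $J=(p^{(0)},\dots,p^{(r-1)})$ thus satisfies $\dot J=CJ$ for a polynomial companion matrix $C$.
Let $\Phi(t,x)$ solve $\partial_t\Phi=C(\ph_t(x))\Phi$ with $\Phi(0,x)$ the identity, and let $a(t,x)$ be its first row.
These functions are smooth near $[0,T]\times M$, and
\[
p(\ph_t(x))=a(t,x)J(x).
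\]
Differentiating $\Phi(t-s,\ph_s(x))\,\Phi(s,x)=\Phi(t,x)$ at $s=0$ gives
\begin{equation}
\label{eq:transport}
-\partial_ta+\dot a+aC=0,
\end{equation}
where the dot is the Lie derivative in $x$.

\emph{A uniform relative margin.}
For a unit vector $u$, the components of $\Phi(t,x)u$ are $a(t,x)u$ and its first $r-1$ time derivatives.
Since $\Phi$ is invertible, $a(t,x)u$ cannot vanish on a time interval, so its zero set is closed and nowhere dense.
Finitely many such sets cannot cover an interval.
Therefore the continuous function
\[
(x,u_1,\dots,u_m,t_0)\mapsto\max_{t\in[t_0,t_0+h]}\ \min_i\,|a_i(t,x)u_i|
\]
is positive for $x\in M$, unit vectors $u_i$, and $t_0\in[0,T-h]$.
By compactness it has a minimum $\mu>0$.

\emph{Certified signs.}
Let $\Gamma$ bound the operator norms of all $C_i$ on $M$.
Put $\kappa(t)=\kappa_0(1+t)^k$, with an integer $k\ge(\Gamma+1)(1+T)$ and a rational $\kappa_0>0$ so small that $\kappa(T)\le\mu/3$.
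Then $\kappa'\ge\Gamma\kappa+\kappa_0$ on $[0,T]$.
By~\eqref{eq:transport}, there are rational polynomial row vectors $b_i(t,x)$ with
\[
\norm{b_i-a_i}\le\kappa_0,\qquad\norm{-\partial_tb_i+\dot b_i+b_iC_i}\le\kappa_0\qquad\text{on }[0,T]\times M.
\]
Say that $(t,x)$ \emph{certifies} the sign $\pm$ for $p_i$ if $\pm b_i(t,x)J_i(x)>\kappa(t)\norm{J_i(x)}$, and the sign $0$ if $J_i(x)=0$.
Since $|b_iJ_i-p_i(\ph_t(x))|\le\kappa_0\norm{J_i}$, a certified sign is the sign of $p_i(\ph_t(x))$.

Certified signs persist along the curve $s\mapsto(t-s,\ph_s(x))$ while it stays in $[0,T]\times M$.
Indeed, $\dot J_i=C_iJ_i$ shows that $J_i$ vanishes either everywhere or nowhere on this curve, and in the second case
\[
\frac{d}{ds}\big(\pm b_iJ_i-\kappa\norm{J_i}\big)\ge(-\kappa_0+\kappa'-\Gamma\kappa)\norm{J_i}\ge0.
\]

Let $S$ consist of $\{0\}\times(M\cap B)$ and of all $(t,x)\in[0,T]\times M$ that certify a sign for every $p_i$, such that these signs imply membership in $B$.
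This set is semialgebraic and satisfies (a), (b) and (d).
For (c), take $u_i=J_i(x)/\norm{J_i(x)}$ when $J_i(x)\ne0$, and any unit vector otherwise.
Some $t$ in the given interval has $|a_i(t,x)u_i|\ge\mu$ for all $i$.
At this time $|b_iJ_i|\ge\frac23\mu\norm{J_i}>\kappa(t)\norm{J_i}$ whenever $J_i(x)\ne0$.
All signs are then certified, and they are the signs at $\ph_t(x)\in B$.
\end{proof}

Theorem~\ref{thm:main} is proved in three steps: trap the solutions, construct a Lipschitz Lyapunov function, and smooth it.
In the next two lemmas, $P$ is compact and exponentially stable with rate $\lambda$, its region of attraction is $\mathcal B$, and
\[
d^*(x)=\sup_{t\ge0}\,e^{\lambda t}d(\ph_t(x)).
\]

\begin{lemma}[Trapping regions]
\label{lem:trap}
For every compact $K\subseteq\mathcal B$, there is $A\ge1$ with $d^*\le A\,d$ on $K$, and there is a compact invariant semialgebraic $N\subseteq\mathcal B$ with $K\cup P\subseteq\inter N$.
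\end{lemma}

\begin{proof}
Let $\delta$ be as in the definition of exponential stability.
Each point of $\mathcal B$ has a neighborhood that the flow maps into $\U_\delta(P)$ at a common time.
So $\mathcal B$ is open and $d^*$ is locally bounded on it.
This gives $d^*\le A\,d$ on the part of $K$ where $d\ge\delta$, and the definition gives it on the rest.

Enlarge $K$ within $\mathcal B$ to a compact neighborhood of $P$.
By the bound just proved, $O=\bigcup_{t\ge0}\ph_t(K)$ is a compact invariant subset of $\mathcal B$.
Take a smooth $\chi\ge0$ with zero set $O$, and put $\omega(x)=\int_0^\infty\chi(\ph_t(x))\,dt$.
The integrand vanishes for large $t$, locally uniformly in $x\in\mathcal B$.
Hence $\omega$ is smooth on $\mathcal B$, vanishes exactly on $O$, and satisfies $\dot\omega=-\chi$.

Let $Q\subseteq\mathcal B$ be a finite union of closed rational balls with $O\subseteq\inter Q$, and let $c>0$ be rational with $\omega>3c$ on $\partial Q$.
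Choose a rational polynomial $p$ with $|p-\omega|<c$ on $Q$ and $\dot p<0$ on the compact set $Q\cap\{\omega\ge c\}$.
Then $N=Q\cap\{p\le2c\}$ avoids $\partial Q$ and contains $O$ in its interior.
On $\partial N$ one has $p=2c$, so $\omega>c$ and $\dot p<0$.
Thus $N$ is invariant.
\end{proof}

\begin{lemma}[Lipschitz Lyapunov function]
\label{lem:lip}
Let $N$ be compact, invariant and semialgebraic with $P\subseteq N\subseteq\mathcal B$, and let $0<\beta<\lambda$ and $\eta>0$.
There is a Lipschitz semialgebraic $V:\R^n\to[0,\infty)$ such that, for $x\in N$ and $s\ge0$,
\[
d(x)\le V(x)\le(1+\eta)\,d^*(x),\qquad V(\ph_s(x))\le e^{-\beta s}V(x).
\]
\end{lemma}

\begin{proof}
Let $L>0$ be a Lipschitz constant for $f$ on $N$.
Comparing $x$ with a nearest point of the invariant set $P$ gives
\begin{equation}
\label{eq:growth}
d(\ph_s(x))\le e^{Ls}d(x)\qquad(x\in N,\ s\ge0).
\end{equation}
Take $A$ with $d^*\le A\,d$ on $N$, a rational $b\in(\beta,\lambda)$, and an integer $T\ge2$ with
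\begin{equation}
\label{eq:horizon}
(1+\eta)\,A\,e^{-(\lambda-b)(T-1)}\le1.
\end{equation}
For a large integer $k$, the polynomials $E(t)=(1+t)^k$ and $G(t)=(1+bt/k)^k$ satisfy $E'\ge LE$ and $\beta G\le G'\le bG$ on $[0,T]$.
Choose $h\in(0,1]$ with $E(h)e^{(L+\lambda)h}\le1+\eta$, and an integer $Y\ge e^L\max_Nd$.

Apply Lemma~\ref{lem:look} to the ODE $\ode,\,y'=0$, with $M=N\times[0,Y]$ and $B=\{(x,y):d(x)\le y\}$.
Here $M$ is invariant, so (b) holds without restriction.
For $t\in[0,T]$ and $x\in\R^n$, define the semialgebraic function
\[
W_t(x)=\inf\big\{E(t-r)\,y+E(t)\norm{x-z}\ :\ (r,z,y)\in S,\ r\le t\big\}.
\]
It is finite by (d), nonnegative, and $E(T)$-Lipschitz in $x$.
It has three further properties for $x\in N$.

\emph{1. $W_0(x)=d(x)$.}
The triple $(0,x,d(x))$ gives $W_0(x)\le d(x)$.
Any triple $(0,z,y)\in S$ has $y+\norm{x-z}\ge d(z)+\norm{x-z}\ge d(x)$.

\emph{2. $W_t(\ph_s(x))\le W_{t+s}(x)$ for $s,t\ge0$ with $t+s\le T$.}
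Let $(r,z,y)\in S$ with $r\le t+s$.
It suffices to find a triple for $W_t(\ph_s(x))$, with middle entry $\ph_s(z)$, whose value is no larger.
The second summand is no larger because
\[
E(t)\norm{\ph_s(x)-\ph_s(z)}\le E(t)e^{Ls}\norm{x-z}\le E(t+s)\norm{x-z}.
\]
If $r\ge s$, use $(r-s,\ph_s(z),y)$, which is in $S$ by (b) and has the same first summand $E(t+s-r)y$.
If $r<s$, use $(0,\ph_s(z),d(\ph_s(z)))$, which is in $S$ by (d).
By (a) and~\eqref{eq:growth}, its first summand is at most $E(t)e^{L(s-r)}y\le E(t+s-r)y$.

\emph{3. $W_t(x)\le(1+\eta)e^{-\lambda t}d^*(x)$.}
For $t\le h$, the triple $(0,x,d(x))$ gives $W_t(x)\le E(h)d(x)\le E(h)e^{\lambda h}e^{-\lambda t}d^*(x)$.
For $t>h$, put $y=e^{Lh}d(\ph_{t-h}(x))\le Y$.
By~\eqref{eq:growth}, $d(\ph_r(x))\le y$ for all $r\in[t-h,t]$, so (c) gives such an $r$ with $(r,x,y)\in S$.
Hence $W_t(x)\le E(h)y\le E(h)e^{(L+\lambda)h}e^{-\lambda t}d^*(x)$.

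Now let $V(x)=\sup_{0\le t\le T}G(t)W_t(x)$, which is semialgebraic and Lipschitz.
On $N$, property~1 gives $V\ge d$, and property~3 gives
\[
G(t)W_t(x)\le(1+\eta)e^{-(\lambda-b)t}d^*(x).
\]
So $V\le(1+\eta)d^*$.
By~\eqref{eq:horizon}, the terms with $t\ge T-1$ are at most $d(x)$, which is the term with $t=0$.
At points of $N$ the supremum can therefore be restricted to $t\le T-1$.
For such $t$ and for $0\le s\le1$, property~2 gives
\[
G(t)W_t(\ph_s(x))\le e^{-\beta s}G(t+s)W_{t+s}(x)\le e^{-\beta s}V(x).
\]
Thus $V(\ph_s(x))\le e^{-\beta s}V(x)$ for $s\le1$, and by iteration for all $s\ge0$.
\end{proof}

\begin{lemma}[Smoothing]
\label{lem:smooth}
Let $V:\R^n\to[0,\infty)$ be Lipschitz and semialgebraic, with $V(\ph_s(x))\le e^{-\beta s}V(x)$ for all $s\ge0$ and all $x$ in a compact invariant set $N'$.
Let $N\subseteq\inter N'$ be compact, and let $0<\beta'<\beta$ and $\eta>0$.
There is a semialgebraic $v$ with Lipschitz gradient such that $V^2\le v\le(1+\eta)V^2$ on $\R^n$ and $\dot v\le-2\beta'v$ on $N$.
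\end{lemma}

\begin{proof}
Let $\ell$ be an integer Lipschitz constant for $V$, and let $L$ be a Lipschitz constant for $f$ on $N'$.
For a large integer $m\ge\ell^2$, form the Lasry--Lions envelopes~\cite{LL86}
\[
u_1(x)=\min_z\big(V(z)^2+m\norm{x-z}^2\big),\qquad u_2(x)=\max_z\big(u_1(z)-2m\norm{x-z}^2\big).
\]
The bound $u_1(z)\le V(x)^2+m\norm{x-z}^2$ shows that the maximum exists and is at most $V(x)^2$.
The Cauchy--Schwarz inequality applied to $V(x)\le V(z)+\ell\norm{x-z}$ bounds $u_1$ from below.
Altogether,
\begin{equation}
\label{eq:sandwich}
V^2/(1+\ell^2/m)\le u_1\le u_2\le V^2.
\end{equation}

\emph{Regularity.}
Both envelopes are semialgebraic.
The function $u_2+2m\norm{\cdot}^2$ is a maximum of affine functions, so it is convex.
Similarly, $u_1-m\norm{\cdot}^2$ is concave.
Hence
\[
u_2(x)-2m\norm{x}^2=\max_z\big(u_1(z)-m\norm{z}^2-m\norm{z-2x}^2\big)
\]
is a partial maximum of a jointly concave function, so it is concave.
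A function that is both semiconvex and semiconcave in this sense is $C^1$ with Lipschitz gradient~\cite{LL86}.

\emph{Optimizers are close.}
Let $z$ be an optimizer for $u_1(x)$ or $u_2(x)$, and put $r=\norm{x-z}$.
In the first case, $mr^2\le V(x)^2-V(z)^2\le2\ell rV(x)$.
For the second case, note that $\sqrt{u_1(x)}=\min_w(V(x+w)^2+m\norm w^2)^{1/2}$ is $\ell$-Lipschitz.
This gives $2mr^2\le u_1(z)-u_1(x)\le2\ell rV(x)+mr^2$.
In both cases, using~\eqref{eq:sandwich},
\begin{equation}
\label{eq:close}
r\le2\ell V(x)/m,\qquad mr^2\le(8\ell^2/m)\,u_1(x).
\end{equation}
Fix a compact $N''\subseteq\inter N'$ with $N\subseteq\inter N''$.
For large $m$, optimizers for points of $N''$ lie in $N'$, and optimizers for points of $N$ lie in $\inter N''$.

\emph{Decay.}
Let $x\in N''$ have minimizer $z$.
Using $\ph_s(z)$ as a competitor gives $u_1(\ph_s(x))\le e^{-2\beta s}V(z)^2+e^{2Ls}mr^2$, with equality at $s=0$.
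By~\eqref{eq:close}, the upper right derivative at $s=0$ is at most
\[
-2\beta u_1(x)+2(\beta+L)mr^2\le-2\beta_1u_1(x),\qquad\beta_1=\beta-8(\beta+L)\ell^2/m,
\]
and $\beta_1>0$ for large $m$.
So $e^{2\beta_1s}u_1$ does not increase along solution segments in $N''$.

Now let $x\in N$ have maximizer $z$.
For small $s\ge0$, the backward solutions from $x$ and $z$ stay in $N''$.
Using $\ph_{-s}(z)$ as a competitor gives $u_2(\ph_{-s}(x))\ge e^{2\beta_1s}u_1(z)-2e^{2Ls}mr^2$, with equality at $s=0$.
Since $u_1(z)\ge u_2(x)\ge u_1(x)$, differentiation gives
\[
-\dot u_2(x)\ge2\beta_1u_1(z)-4Lmr^2\ge(2\beta_1-32L\ell^2/m)\,u_2(x).
\]
For large $m$, the function $v=(1+\ell^2/m)u_2$ has all the required properties.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Lemma~\ref{lem:trap} gives~\eqref{eq:true}.
Applying it twice gives compact invariant semialgebraic sets with $K\cup P\subseteq\inter N$ and $N\subseteq\inter N'\subseteq N'\subseteq\mathcal B$.
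Choose $\eta>0$ with $(1+\eta)^3\alpha_0^2\le\alpha^2$.
Apply Lemma~\ref{lem:lip} on $N'$ with a rate strictly between $\beta$ and $\lambda$, and then Lemma~\ref{lem:smooth}.
The resulting $v$ satisfies $d^2\le v\le(1+\eta)^3(d^*)^2$ and $\dot v\le-2\beta v$ on $N$.
On $K$, inequality~\eqref{eq:true} says $d^*\le\alpha_0d$, so $v\le\alpha^2d^2$.
Lemmas~\ref{lem:rule} and~\ref{lem:conseq} give the \dL{} proofs.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:complete}}]
Theorem~\ref{thm:main} with $K=\{d\le\gamma\}$ and small $\gamma$ shows that \textit{i)} implies \textit{ii)}.
Given \textit{ii)}, the set $N\equiv d<\gamma\land v<\gamma^2$ is invariant, because $d^2\le v$ and $v$ does not increase there.
Lemma~\ref{lem:rule} with $K=\U_{\gamma/\alpha}(P)$ then gives \textit{iii)}.
Soundness shows that \textit{iii)} implies \textit{i)}.
The last claim is Lemma~\ref{lem:conseq}.
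\end{proof}

\subsection{Proofs for General Stability}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:delay}}]
Clearly \textit{ii)} implies \textit{i)}.
Conversely, let $(A_\eps)$ be invariant with delay $T$, which may be taken to be a positive integer.
Choose a rational $\gamma>0$ such that solutions from $M_0=\{d\le\gamma\}$ exist on $[0,T+1]$.
Let $L$ be a Lipschitz constant for $f$ on $M_0$, so that~\eqref{eq:growth} holds while the solution stays in $M_0$.
Let $E(t)=(1+t)^k$ satisfy $E'\ge LE$ on $[0,T+1]$, and choose a rational $0<\eps_1\le\eps_0$ with $E(T+1)\eps_1<\gamma$.

Apply Lemma~\ref{lem:look} to the ODE $\ode,\,\eps'=0$, with horizon $T+1$, $h=1$, $M=M_0\times[0,\eps_1]$ and $B=\{(x,\eps):0<\eps\le\eps_1,\ x\in A_\eps\}$.
For $0<\eps\le\eps_1$, call $t$ a \emph{witness} for $x$ if
\[
(t,x,\eps)\in S\qquad\text{and}\qquad d(x)\le E(T+1-t)\,\eps.
\]
Let $I_\eps$ be the set of points that have a witness.
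By (c), every point of $A_\eps$ has a witness in $[T,T+1]$.

Suppose $t$ is a witness for $x$, and let $0\le s\le t$.
As long as the solution stays in $M_0$, it satisfies $d(\ph_s(x))\le E(T+1-t+s)\eps<\gamma$, so it cannot leave $M_0$ by time $t$.
By (b), $t-s$ is a witness for $\ph_s(x)$.
By (a), $\ph_t(x)\in A_\eps$, so this point has a new witness that is at least $1$.
Repeating the argument shows that the solution stays in $I_\eps$ forever.
With $c=2E(T+1)$ one has $A_\eps\subseteq I_\eps\subseteq\U_{c\eps}(P)$.
Hence $(I_{\eps/c})$ is a neighborhood family with delay $0$.

Given \textit{ii)}, condition \textit{iii)} holds with $\gamma=\min(\eps,\eps_0)$, $k=1$, and $v$ equal to $0$ on $A_\gamma$ and to $1$ elsewhere.
Given \textit{iii)}, the admissible triples $(\eps,\gamma,k)$ form a semialgebraic set, by (Inv) in its form with a domain constraint~\cite{PT20}.
So $\gamma$ and $k$ can be chosen as semialgebraic functions of $\eps$~\cite{BCR98}.
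Solutions from $\U_\gamma(P)\land(P\lor v<k)$ cannot reach the boundary of $\U_\gamma(P)$, so these sets form a neighborhood family with delay $0$.

Finally, for a family with delay $0$, the formula $I(\gamma,x)\equiv0<\gamma\le\eps_0\land x\in A_\gamma$ is provably invariant by (Inv).
The formula
\[
\forall\eps{>}0\,\exists\gamma\,\exists\delta{>}0\,\forall x\,\big((\U_\delta(P)\to I(\gamma,x))\land(I(\gamma,x)\to\U_\eps(P))\big)
\]
is provable by ($\R$).
Monotonicity yields $\Stab(P)$.
\end{proof}

\subsection{Proofs for Limits of Completeness}

All four reductions use one flow on a product of spheres.
Call a polynomial vector field $F$ \emph{spherical} if its variables are split into blocks $x_j$ with $x_j\cdot F_j(x)=0$ identically.
Its \emph{base} $X$ is the product of the unit spheres of the blocks, which is invariant in both time directions.

\begin{lemma}[Diophantine flow]
\label{lem:base}
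From $D\in\Z[a_1,\dots,a_k]$ one can compute a spherical field $F$ with base $X$ and rational polynomials $g,\rho$ with the following properties.
The polynomial $\rho$ is a multiple of a power of one coordinate, in a block on which $F$ is zero.
On $X$, $g<20$ and $0\le\rho\le1/225$.
Moreover:
\begin{compactenum}[\upshape(a)]
\item if $D$ has no integer zero, then $\rho\int_0^t(g+1)\le1$ along every solution in $X$, for all $t\ge0$;
\item if $D$ has an integer zero, then $X$ contains a periodic orbit on which $\rho>0$ and $g$ has positive mean.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $p=\max(1,\deg D)$.
Compute an integer $H\ge1$ with $\norm{\nabla D(b)}\le H(1+\norm a^2)^{p/2}$ whenever $|b_j-a_j|\le\frac12$ for all $j$.
The blocks are $u=(u_0,\dots,u_k)\in\R^{k+1}$ and $\zeta_0,\dots,\zeta_k\in\mathbb C=\R^2$.
Put $\sigma=u_0^2$ and $a_j=u_j/u_0$, and define
\begin{gather*}
\eps=\frac{\sigma^{2p}}{192H^2},\qquad
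A=\eps+|\zeta_0-1|^2+\frac{\sigma^p}{4}\Big(D(a)^2+\sum_{j=1}^k|\zeta_j-1|^2\Big),\qquad
B=\eps+|\zeta_0+1|^2,\\
g=4B-3A,\qquad\rho=\frac{\sigma^{p+1}}{225H}.
\end{gather*}
These are polynomials, since $\sigma^p$ clears the denominators of $D(a)^2$.
The field $F$ is
\[
u'=0,\qquad\zeta_j'=\mathrm i\,u_0u_j\,AB\,\zeta_j\quad(0\le j\le k).
\]
On $X$ one has $g\le4B<20$ and $A+B\ge4$.

Claim (a) is trivial for $\sigma=0$, so let $\sigma>0$.
Then $1+\norm a^2=1/\sigma$ and $A,B\ge\eps>0$.
In the time $\tau$ with $d\tau=\sigma AB\,dt$, the variable $\zeta_0$ rotates with angular speed $1$, and $\zeta_j$ with angular speed $a_j$.
Define
\[
I(s)=\int_0^{2\pi}\frac{d\tau}{s+|e^{\mathrm i\tau}-1|^2}=\frac{2\pi}{\sqrt{s(s+4)}},\qquad I=I(\eps).
\]
Then $I(25\eps)\le I/5$ and $I\le\pi/\sqrt\eps\le44H\sigma^{-p}$.
The integral of $1/B$ over any $\tau$-interval of length $2\pi$ is $I$.

(a) Let $\Sigma=\sum_{j=1}^k\sin^2(\pi a_j)$.
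A nearest integer point $a^*$ to $a$ has $\norm{a-a^*}^2\le\Sigma$, so
\[
1\le|D(a^*)|\le|D(a)|+H\sigma^{-p/2}\sqrt\Sigma.
\]
By Cauchy--Schwarz, $D(a)^2+\Sigma\ge\sigma^p/(2H^2)$.
For every $\tau$ and $j\ge1$,
\[
|\zeta_j(\tau)-1|^2+|\zeta_j(\tau+2\pi)-1|^2\ge\tfrac12|e^{2\pi\mathrm ia_j}-1|^2=2\sin^2(\pi a_j).
\]
So at one of the times $\tau$ and $\tau+2\pi$, one has $\sum_{j\ge1}|\zeta_j-1|^2\ge\Sigma$ and therefore $A\ge25\eps+|\zeta_0-1|^2$.
At the other, $A\ge\eps+|\zeta_0-1|^2$.
The integral of $1/A$ over any $\tau$-interval of length $4\pi$ is thus at most $I+I(25\eps)\le\frac65I$.
From $1\le(A+B)/4$ it follows that
\[
(g+1)\,dt\le\frac1{4\sigma}\Big(\frac{17}A-\frac{11}B\Big)\,d\tau.
\]
A $\tau$-interval of length $4\pi$ contributes at most $(\frac{102}5-22)I/(4\sigma)<0$.
A shorter interval contributes at most $\frac{102}5I/(4\sigma)\le225H\sigma^{-p-1}=1/\rho$.
This proves (a).

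(b) Let $a\in\Z^k$ be a zero of $D$.
Start at $u=(1,a)/\sqrt{1+\norm a^2}$ with all $\zeta_j=1$.
Then $\zeta_j=\zeta_0^{a_j}$ for $j\ge1$, so the orbit has $\tau$-period $2\pi$ and $|\zeta_j-1|\le|a_j||\zeta_0-1|$.
Since $\sigma^p\norm a^2\le1$, this gives $A\le\frac54(\eps+|\zeta_0-1|^2)$.
Over one period,
\[
\int g\,dt=\frac1\sigma\int_0^{2\pi}\Big(\frac4A-\frac3B\Big)d\tau\ge\Big(\frac{16}5-3\Big)\frac I\sigma>0.\qedhere
\]
\end{proof}

The next lemma is the usual asymptotic phase argument.
It transfers integral estimates from $X$ to a neighborhood of $X$.

\begin{lemma}[Attracting extension]
\label{lem:embed}
From a spherical field $F$ with base $X$, one can compute a polynomial field $\tilde F$ that equals $F$ on $X$ and has the following properties.
Every solution $x(t)$ of $\tilde F$ with $\Delta=\dist(x(0),X)\le\frac14$ is global and satisfies $\dist(x(t),X)\le e^{-t}\Delta$.
There is a solution $\bar x(t)$ in $X$ such that, for every polynomial $q$,
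\begin{equation}
\label{eq:phase}
\int_0^\infty|q(x(t))-q(\bar x(t))|\,dt\le C_q\Delta,
\end{equation}
where $C_q$ does not depend on the solution.
In a block with $F_j=0$, one has $x_j(t)=\norm{x_j(t)}\,\bar x_j$ with $\bar x_j$ constant.
\end{lemma}

\begin{proof}
Compute an integer Lipschitz constant $L$ for $F$ on a ball containing the $\frac14$-neighborhood of $X$.
Put $\Lambda=2L+1$ and $\tilde F_j=F_j+\Lambda(1-\norm{x_j}^2)x_j$.
The radii $r_j=\norm{x_j}$ satisfy $(r_j-1)'=-\Lambda r_j(1+r_j)(r_j-1)$.
Since $\dist(x,X)^2=\sum_j(r_j-1)^2$, this gives $\dist(x(t),X)\le e^{-\Lambda t}\Delta$.

Below, $C$ denotes constants that do not depend on the solution.
The projection $\xi_j=x_j/r_j$ satisfies $\xi_j'=F_j(x)/r_j$, so $\norm{\xi'-F(\xi)}\le Ce^{-\Lambda t}\Delta$.
The flow $\psi_t$ of $F$ on $X$ is $e^{L|t|}$-Lipschitz.
Hence $z(t)=\psi_{-t}(\xi(t))$ satisfies $\norm{z'}\le Ce^{(L-\Lambda)t}\Delta$ and converges to some $z_\infty\in X$.
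For $\bar x(t)=\psi_t(z_\infty)$ this gives $\norm{\xi(t)-\bar x(t)}\le Ce^{(2L-\Lambda)t}\Delta=Ce^{-t}\Delta$, and~\eqref{eq:phase} follows.
If $F_j=0$, then $\xi_j$ and $\bar x_j$ are both constant, and so they are equal.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:limits}}]
Take $F,X,g,\rho$ from Lemma~\ref{lem:base} and $\tilde F$ from Lemma~\ref{lem:embed}.
Initial points lie within a small distance $\delta\le\frac14$ of $P$, chosen so that $g\le20$ along their solutions.
Constants $C$ may depend on $D$, but not on the solution.

The equation $y'=(q(t)-y^2)y$, with $G(t)=\int_0^tq$ and $y(0)\ne0$, has the solution
\begin{equation}
\label{eq:bernoulli}
y(t)^{-2}=e^{-2G(t)}y(0)^{-2}+2\int_0^te^{-2(G(t)-G(s))}\,ds.
\end{equation}
In particular, $|y(t)|\le e^{G(t)}|y(0)|$.
If $q$ is periodic with positive mean, then~\eqref{eq:bernoulli} gives
\begin{equation}
\label{eq:escape}
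\liminf_{t\to\infty}|y(t)|\ge c_q>0\qquad\text{for every }y(0)\ne0,
\end{equation}
with $c_q$ independent of $y(0)$.

\medskip\noindent\emph{Class (H).}
Increasing $\theta$ only shrinks the class, so assume that $\theta$ is rational.
Put $\kappa=(1-\theta)/2$ and $\beta=\kappa^2/40$.
The integral of $g$ forces decay only after time $2/\rho$, which is unbounded on $X$.
A slow clock will cover the time before that.

Choose $m$ so that the mean of $2\cos^{2m}$ is less than $\beta$.
For a unit vector $c\in\R^2=\mathbb C$ and rational unit vectors $e_1,\dots,e_l$, let
\[
g_j=\beta-2(c\cdot e_j)^{2m}\quad(1\le j\le l),\qquad g_0=\kappa g/20.
\]
Each $g_j$ with $j\ge1$ has positive mean on the circle, and is below $-1$ on an arc of fixed length centered at $e_j$.
Rational points are dense on the circle.
So the $e_j$ and a rational $\nu>0$ can be chosen, depending only on $\theta$, such that on every arc of length $2\nu$ some $g_j$ with $j\ge1$ stays below $-1$.

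Add the block $c'=\mathrm i\nu\rho\,c$ to $F$.
Let $X_1$ be the new base, and let $\tilde F_1$ be the extension from Lemma~\ref{lem:embed}.
The system and the set are
\[
x'=\tilde F_1(x),\quad y_j'=(g_j(x)-y_j^2)y_j\ \ (0\le j\le l),\qquad
P=X_1\times Y,\quad Y=\Big\{y\in[-1,1]^{l+1}:\prod_jy_j=0\Big\}.
\]

If $D$ has a zero, let $x$ follow the orbit of Lemma~\ref{lem:base}(b) with any initial $c$ on the circle.
The clock turns at constant positive speed, so every $g_j(x(t))$ is periodic with positive mean.
By~\eqref{eq:escape}, arbitrarily small initial values with all $y_j(0)\ne0$ lead to $\liminf d\ge\min_jc_{g_j}>0$.
So $P$ is neither stable nor attractive.

Suppose $D$ has no zero, and put $G_j(t)=\int_0^tg_j$.
Along solutions in $X_1$,
\begin{equation}
\label{eq:holder}
\theta\max_jG_j(t)+(1-\theta)\min_jG_j(t)\le-\beta t.
\end{equation}
To see this, first let $\rho t\le2$.
The clock has stayed in an arc of length $2\nu$, so $\min_jG_j\le-t$, while $\max_jG_j\le\kappa t$.
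The left side of~\eqref{eq:holder} is then at most $\kappa t-2\kappa t\le-\beta t$.
Now let $\rho t>2$.
Lemma~\ref{lem:base}(a) gives $\int_0^tg\le-t/2$, so $G_0\le-\kappa t/40$ and $\max_jG_j\le\beta t$.
The left side is then at most $\beta t-2\kappa\cdot\kappa t/40=-\beta t$.

By~\eqref{eq:phase}, inequality~\eqref{eq:holder} holds near $X_1$ up to an additive constant.
Let $i$ minimize $|y_i(0)|$, and let $j$ minimize $G_j(t)$.
Since $|y_j(0)|\le2$,
\[
\min_r|y_r(t)|\le|y_i(t)|^\theta|y_j(t)|^{1-\theta}\le2\,|y_i(0)|^\theta e^{\theta G_i(t)+(1-\theta)G_j(t)}\le C\min_r|y_r(0)|^\theta e^{-\beta t}.
\]
Also $g_r\le1$ near $X_1$, so $(|y_r|-1)'\le-(|y_r|-1)$ whenever $|y_r|\ge1$.
Thus $(|y_r|-1)_+$ decays at least like $e^{-t}$.
Finally,
\[
d\le\dist(x,X_1)+\min_r|y_r|+\sum_r(|y_r|-1)_+,
\]
and each summand is at most $d$.
These estimates give the bound in (H).

\medskip\noindent\emph{Class (A).}
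Choose a rational $\kappa>0$ with $e^{2\kappa}\le\alpha_0$, and take
\[
x'=\tilde F(x),\qquad y'=(\kappa\rho g-y^2)y,\qquad P=X\times\{0\}.
\]
If $D$ has a zero, then $P$ is neither stable nor attractive by~\eqref{eq:escape}.
Otherwise, Lemma~\ref{lem:base}(a) and~\eqref{eq:phase} give $\int_s^t\kappa\rho g\le2\kappa$ for all $0\le s\le t$, once $\delta$ is small.
With $\Omega(w)=w/(1+tw)$, formula~\eqref{eq:bernoulli} then gives $y(t)^2\le\alpha_0^2\,\Omega(y(0)^2)$.
The initial distance $d_0$ satisfies $d_0^2=\Delta^2+y(0)^2\le1$, so
\[
\Omega(d_0^2)-\Omega(y(0)^2)=\frac{\Delta^2}{(1+td_0^2)(1+t\,y(0)^2)}\ge e^{-2t}\Delta^2.
\]
The squared distance at time $t$ is at most $e^{-2t}\Delta^2+y(t)^2\le\alpha_0^2\,\Omega(d_0^2)$, as required.

\medskip\noindent\emph{Class (U).}
Take
\[
x'=(1+w^2)\tilde F(x),\qquad w'=0,\qquad y'=\big(g-84(w\rho-1)^2\big)y,\qquad P=X\times\R\times\{0\}.
\]
If $D$ has a zero, follow the orbit of Lemma~\ref{lem:base}(b) with $w=1/\rho$.
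Then $|y|\to\infty$ for every $y(0)\ne0$, so $P$ is neither stable nor attractive.

Otherwise, let $\bar\rho$ be the constant value of $\rho$ along $\bar x$.
For small $\delta$, the last claim of Lemma~\ref{lem:embed} gives $0\le\rho(x(t))\le2\bar\rho$.
If $|w|\bar\rho\le\frac14$, the coefficient of $y$ is at most $20-21=-1$.
If $|w|\bar\rho>\frac14$, then $1/\bar\rho\le2(1+w^2)$.
Lemma~\ref{lem:base}(a) and~\eqref{eq:phase}, with time rescaled by $1+w^2$, then give
\[
\int_0^tg\le-t+\frac{1/\bar\rho+C}{1+w^2}\le-t+2+C.
\]
In both cases $|y(t)|\le Ce^{-t}|y(0)|$ uniformly in $w$.
Since $\dist(x(t),X)\le e^{-t}\Delta$, the set $P$ is exponentially stable.

\medskip\noindent\emph{Exact rate.}
Take $x'=\tilde F(x)$, $y'=(\rho g-1)y$ and $P=X\times\{0\}$.
Near $X$ one has $\rho g\le\frac12$, so $P$ is exponentially stable.
If $D$ has no zero, then $\int_0^t\rho g\le C$ by Lemma~\ref{lem:base}(a) and~\eqref{eq:phase}, so rate $1$ holds.
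If $D$ has a zero, then $e^t|y(t)|\to\infty$ along the periodic orbit for $y(0)\ne0$, so rate $1$ fails.

The bounds on dimension and degree are visible from the four constructions.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:incomplete}}]
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat93}, there is an integer polynomial $D_0(m,a)$ such that the set of $m\in\mathbb N$ for which $D_0(m,\cdot)$ has no integer zero is not recursively enumerable.
Apply Theorem~\ref{thm:limits} to $D_0(m,\cdot)$.
A sound calculus with any of the stated completeness properties would prove the corresponding formula exactly for the $m$ in this set.
It therefore cannot be effective.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:sigma}}]
By Corollary~\ref{cor:complete}, enumerating \dL{} proofs enumerates the exponentially stable instances.
For hardness, let $h$ be a homogeneous cubic vector field on $\R^n$.
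Put $q(u)=u\cdot h(u)$ and $F(u)=\norm u^2h(u)-q(u)u$, which is spherical.
In polar coordinates $x=ru$ and time $d\tau=r^2dt$, the ODE $x'=h(x)$ becomes $u'=F(u)$, $(\log r)'=q(u)$.
The origin is globally asymptotically stable iff there are $C,\lambda>0$ with
\begin{equation}
\label{eq:angular}
\int_0^\tau q\le C-\lambda\tau\qquad\text{along all solutions of $F$ on the sphere, for all }\tau\ge0.
\end{equation}
This is a form of the angular criterion in~\cite{SLL26}, and it is seen as follows.
Under~\eqref{eq:angular}, $r\le e^{C-\lambda\tau}r(0)$, so the origin is stable and solutions are global.
Moreover $\tau\to\infty$ for nonzero solutions, since bounded $\tau$ would keep $r$ bounded away from $0$ and make $\tau=\int r^2dt$ diverge.
So $r\to0$.
Conversely, if all solutions tend to $0$, each $u$ has a time at which the integral is below $-1$.
By compactness, finitely many such times serve the whole sphere, and concatenating segments gives~\eqref{eq:angular}.

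By Lemma~\ref{lem:embed}, condition~\eqref{eq:angular} holds iff the product of the sphere with $\{0\}$ is exponentially stable for $u'=\tilde F(u)$, $y'=q(u)y$.
Hardness now follows from~\cite[Theorem 1.1]{SLL26}.
A computable bound on proof size would make the problem decidable.
\end{proof}

\section{Counterexamples}
\label{app:cex}

\begin{counterexample}[Polynomial and $C^2$ functions do not suffice]
\label{cex:segment}
Let $P=[-1,1]\times\{0\}$ be the segment of Example~\ref{ex:segment}.
Suppose a polynomial $v(x_1,x_2)$ satisfies the premises of GLyap recalled in Section~\ref{sec:general}.
Since $v<k$ on $\U_\delta(P)\setminus P$, continuity gives $\max_Pv\le k$.
The boundary premise gives $k\le v(x_1,\gamma)$ for $|x_1|\le1$.
Letting $\eps$, and hence $\gamma$, tend to $0$ shows that $v$ is constant on $P$.
As a polynomial, it is then constant on the whole axis, which contradicts
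\[
v(1+\delta/2,0)<k\le v(1+\gamma,0).
\]
The other set stability rules of~\cite{TP21} have premises that imply those of GLyap, so they fail as well.

Next, suppose $v$ is $C^2$ and lies between two positive multiples of $d^2$ near $P$.
Then $v(x_1,0)=0$ for $|x_1|\le1$, so the first two derivatives of this function vanish at $x_1=1$.
Hence $v(1+s,0)=o(s^2)$, whereas $d(1+s,0)^2=s^2$ for $s>0$.
This is a contradiction.
\end{counterexample}

\end{document}
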